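\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\su}{\mathbb{S}^1}
\newcommand{\sg}{\mathcal{G}}
\newcommand{\rot}{\operatorname{rot}}

\title{The third order Lyness equation: a short proof of the theorem of
Cima, Gasull and Ma\~nosa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cima, Gasull and Ma\~nosa on the
periodic and the dense positive solutions of
$x_{n+3}=(a+x_{n+1}+x_{n+2})/x_n$, $a>0$. In logarithmic coordinates, the
second iterate of the associated map acts on each leaf of a known invariant
foliation as a bounded perturbation of a quarter turn, and it preserves both
area and a strictly convex function. The theorem follows from this and from
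the continuity of the rotation number, without elliptic functions, normal
forms or computer calculations. The proof gives explicit bounds, and shows
that for every $a\ne1$ all sufficiently large integers, odd or even, are
periods.
\end{abstract}

\noindent{\sl Mathematics Subject Classification:} 39A20, 39A23, 37E10, 37E45.

\noindent{\sl Keywords:} Lyness equation, Todd's equation, periodic solution,
rotation number, convexity.

\tableofcontents

\section{Introduction and main results}

\subsection{The third order recurrence and its periods}

The positive solutions of Lyness' recurrence $x_{n+2}=(a+x_{n+1})/x_n$ are
well understood, thanks to Zeeman \cite{Z}, Beukers and Cushman \cite{BC}, and
Bastien and Rogalski \cite{BR04}. The associated planar map acts as a rotation
on each of its invariant ovals, and the periods can be read from the range of
the rotation number. We are concerned with the next equation of the family,
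also called Todd's equation:
\begin{equation}\label{rec}
x_{n+3}=\frac{a+x_{n+1}+x_{n+2}}{x_n},\qquad a>0,\quad
(x_1,x_2,x_3)\in O^+:=(0,\infty)^3 .
\end{equation}
Throughout, \emph{period} means minimal period. The only constant solution is
$x_c=1+\sqrt{1+a}$, the positive root of $x^2=a+2x$. Define
$\rho_a\in(0,1/2)$ by
\begin{equation}\label{rhoa}
2\cos(2\pi\rho_a)=\frac{1-a}{x_c^2}=\Big(1+\frac1{x_c}\Big)^2-2 .
\end{equation}
As $a$ runs over $(0,\infty)$, $x_c$ runs over $(2,\infty)$, so the quantity
\eqref{rhoa} runs over $(-1,1/4)$. It vanishes only for $a=1$. Hence
$\ell_a:=|\rho_a-1/4|$ is positive for $a\neq1$. We prove the main theorem of
Cima, Gasull and Ma\~nosa \cite[Theorem 1]{CGM} in the following form.

\begin{teo}\label{main}
The solutions of \eqref{rec} have the following properties.
\begin{itemize}
\item[(i)] Let $a\ne1$. For each integer $q>q_0(a):=\lfloor30/\ell_a^2\rfloor$
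there are closed curves of initial conditions whose solutions have period
$2q$.
\item[(ii)] Each positive even number other than $4,6,10,12,16,18,24,28$ and
$40$ is the period of a solution for some $a>0$.
\item[(iii)] The initial conditions of the solutions of odd period lie on an
algebraic surface. For every $a\in\mathcal U:=(0,1)\cup(1,\infty)$, each
integer greater than $120/\ell_a^2$, and in particular each such odd integer,
is a period.
\item[(iv)] Let $a\ne1$. For almost every initial condition, and so for a dense
set of them, the closure of $\{x_n:n\ge1\}$ is a nondegenerate compact interval
or the union of two disjoint ones.
\end{itemize}
\end{teo}

In \cite{CGM}, part (iii) is obtained for $a$ in a neighbourhood of one special
value, and the authors ask whether it holds for all $a\ne1$. Their proof of the
theorem determines the topology of the level surfaces of two first integrals
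and of their intersections, and then studies a commuting vector field and its
normal forms. Part (ii) rests on a computer check of the denominators below a
bound of about $2.3\cdot10^{12}$.

Our starting point is the reduction of \eqref{rec} to a family of planar maps,
found by Matsukidaira and Takahashi \cite{MT}. Their invariant was used in
\cite{CGMk} to locate the odd periods, in the same way as below. That the
planar maps act as rotations is also known, through elliptic quartics
\cite{BR05} and through commuting flows \cite{CGMode}; we use the flow
argument, for which see also \cite{BC,CGM}. Bastien and Rogalski \cite{BR09}
have revisited \eqref{rec} by means of invariants of the second iterate.
Finally, the plan of comparing the rotation numbers at the fixed point and at
infinity is that of \cite{BR04,BMR}, where, for second order equations, the
limit at infinity is extracted from a Weierstrass parametrization.

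The simplification lies in three points. Convexity in logarithmic coordinates
replaces the study of the level sets. One continuous family of circle maps
gives both limits of the rotation number, the one at infinity coming from the
bound \eqref{bound}. A table with six cases replaces the computer check. We
reprove what we need from the papers above, and quote only textbook facts on
rotation numbers.

Section \ref{dds} states the dynamical results and deduces Theorem \ref{main}
from them. They are proved in Sections \ref{sets}--\ref{periods}.

\subsection{The associated dynamical system}\label{dds}

The recurrence is the iteration of the diffeomorphism
$F(x,y,z)=(y,z,(a+y+z)/x)$ of $O^+$. Following \cite{MT}, consider
\begin{equation}\label{W}
W=\frac{(1+x)(1+z)}{y},\qquad W\circ F=\frac{(1+y)(a+x+y+z)}{xz}.
\end{equation}
Subtracting $x_1x_4=a+x_2+x_3$ from $x_2x_5=a+x_3+x_4$ gives
$(1+x_5)/x_4=(1+x_1)/x_2$. After multiplication by $1+x_3$, this says that
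\[
W\circ F^2=W .
\]
Therefore the sets
\[
C_{k,h}:=\{p\in O^+:\ W(p)=k,\ W(F(p))=h\},\qquad k,h>0,
\]
satisfy $F(C_{k,h})=C_{h,k}$, and they are invariant under $F^2$. A point of
odd period must have $k=h$, so it belongs to
\[
\sg:=\{(x,y,z)\in O^+:\ xz(1+x)(1+z)=y(1+y)(a+x+y+z)\}.
\]
This algebraic set is a surface, namely a graph over the $(x,z)$ quadrant,
since the right-hand side increases from $0$ to $\infty$ with $y$. The only
fixed point of $F$ is $(x_c,x_c,x_c)$, and it lies in $C_{k_c,k_c}$, where
$k_c:=(1+x_c)^2/x_c$.

For an orientation preserving homeomorphism $f$ of a circle, let
$\rot(f)\in[0,1/2]$ be the distance from its Poincar\'e rotation number to
$\Z$. We use the following standard facts \cite[Section 11.1]{KH}. The number
$\rot(f)$ is invariant under conjugacy, whether or not the conjugacy preserves
orientation, and it depends continuously on $f$ in the uniform topology.
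Moreover $\rot(f^2)=\operatorname{dist}(2\rot(f),\Z)$. If $\rot(f)=m/q$ in
lowest terms, then $f$ has a point of period $q$.

\begin{teo}\label{circles}
There is a nonincreasing function $h_0:(0,\infty)\to(0,\infty)$, with
$h_0(k_c)=k_c$, such that $C_{k,h}$ is empty for $h<h_0(k)$, is a single point
for $h=h_0(k)$, and is a circle on which $F^2$ is conjugate to a rotation for
$h>h_0(k)$.
\end{teo}

\begin{teo}\label{limits}
The function $\rho(k,h):=\rot(F^2|_{C_{k,h}})$, defined for $h>h_0(k)$, extends
continuously to $D:=\{(k,h):k>0,\ h\ge h_0(k)\}$. It satisfies
\[
\rho(k_c,k_c)=\rho_a,\qquad\text{and}\qquad
\rho(k,h)\to\frac14\quad\text{as}\quad\frac{h}{h_0(k)}\to\infty .
\]
\end{teo}

Following $\rho$ along the two half-lines $k=k_c$ and $k=h$ of $D$, we obtain
periodic orbits.

\begin{propo}\label{orbits}
Let $a\ne1$, and let $I_a$ be the open interval with endpoints $\rho_a$ and
$1/4$.
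\begin{itemize}
\item[(i)] If $I_a$ contains an irreducible fraction $m/q$, then there are two
disjoint circles of points of period $2q$ for $F$.
\item[(ii)] There is an open interval $J_a$ of length $\ell_a/2$ such that, if
$J_a$ contains an irreducible fraction $m/q$, then $F$ has a point of period
$q$ in $\sg$.
\end{itemize}
\end{propo}

The next lemma supplies the fractions.

\begin{lem}\label{fractions}
Let $q$ be a positive integer.
\begin{itemize}
\item[(i)] If $q>30/\ell^2$, then each open interval of length $\ell$ contains
an irreducible fraction $m/q$.
\item[(ii)] If $q\notin\{1,2,3,4,5,6,8,9,12,14,20\}$, then $[3/13,1/3)$
contains an irreducible fraction $m/q$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (iii) follow from Proposition \ref{orbits} and Lemma
\ref{fractions}(i), since the points of odd period lie on $\sg$.

(ii) The solution $2,a+2,2,a+2,\dots$ has period $2$. For $a=1$, the solution
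$1,1,1,3,5,9,5,3,1,1,1,\dots$ has period $8$. For any other even number $2q$ in
the statement, Lemma \ref{fractions}(ii) gives an irreducible fraction
$m/q\in[3/13,1/3)$, and $m/q\ne1/4$. Then $2\cos(2\pi m/q)$ is nonzero and
\[
-1<2\cos\frac{2\pi m}{q}\le2\cos\frac{6\pi}{13}=2\sin\frac{\pi}{26}
<\frac{\pi}{13}<\frac14 .
\]
Since \eqref{rhoa} takes all values in $(-1,1/4)$, we can choose $a\ne1$ so
that $2\cos(2\pi m/q)$ lies strictly between $0$ and $2\cos(2\pi\rho_a)$. Then
$m/q\in I_a$, and Proposition \ref{orbits}(i) applies.

(iv) By (i), the periods of $F$ are unbounded, so none of the rational maps
$F^n$, $n\ge1$, is the identity. Hence the periodic points lie in a countable
union of proper algebraic sets, which has measure zero. Let $p$ be a
nonperiodic point. By Theorem \ref{circles}, it lies on a circle $C_{k,h}$ on
which $F^2$ is conjugate to a rotation. This rotation is irrational, so the
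$F^2$-orbit of $p$ is dense in $C_{k,h}$. The closure of
$\{x_1,x_3,x_5,\dots\}$ is therefore the projection of $C_{k,h}$ to the first
axis, a compact interval. It is nondegenerate, since $x_1=x_3=x_5$ and
$W\circ F^2=W$ would give $x_2=x_4$, that is, $F^2(p)=p$. The same argument
applied to $F(p)$ deals with $\{x_2,x_4,\dots\}$. The two intervals either are
disjoint or have an interval as their union.
\end{proof}

\section{The invariant sets of $F$}\label{sets}

Fix $k>0$. The $F^2$-invariant surface $\{W=k\}$ is the graph
$y=(1+x)(1+z)/k$, so $(x,z)\in(0,\infty)^2$ are global coordinates on it. Write
$F^2(x,y,z)=(z,u,v)$. Then $u=(a+y+z)/x$ and $(1+z)(1+v)=ku$. Solving for $v$,
we find that $F^2$ acts on this surface by the map of \cite{MT},
\[
(x,z)\longmapsto\Big(z,\frac{\psi_k(z)}{x}\Big),\qquad
\psi_k(z):=1+k\,\frac{a+z}{1+z}.
\]
Its fixed points are the points $(c,c)$ with $c^2=\psi_k(c)$, that is, with
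\[
k=(1+c)^2\,\frac{c-1}{c+a}.
\]
The right-hand side is nonpositive for $c\le1$ and increases strictly from $0$
to $\infty$ for $c>1$. So there is exactly one fixed point, and $c=c(k)$ is
continuous. Since $(x_c,x_c,x_c)$ is fixed by $F$, we have $c(k_c)=x_c$.

Now put $x=ce^s$ and $z=ce^t$. In the coordinates $(s,t)\in\R^2$ the map
becomes
\begin{equation}\label{T}
T_k(s,t)=(t,\,-s+g_k(t)),\qquad g_k(t):=\log\frac{\psi_k(ce^t)}{\psi_k(c)} .
\end{equation}
It has Jacobian determinant $1$, and its only fixed point is the origin. Let
$H_k(s,t)$ be the function $W\circ F$ in these coordinates. Then
$H_k\circ T_k=H_k$, and $C_{k,h}$ is the level set $\{H_k=h\}$. Set
$h_0(k):=H_k(0,0)$.

\begin{lem}\label{convex}
The only critical point of $H_k$ is its minimum, at the origin. For
$(k,h)\in D$ and $w$ in the unit circle $\su\subset\R^2$, the equation
$H_k(rw)=h$ has a unique solution $r=r(k,h,w)\ge0$. This solution is continuous
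on $D\times\su$, and
\begin{equation}\label{radius}
r(k,h,w)\ge\frac12\log\frac{h}{h_0(k)} .
\end{equation}
\end{lem}

\begin{proof}
When $y=(1+x)(1+z)/k$, both $1+y$ and $a+x+y+z$ are combinations of
$1,x,z,xz$ with positive coefficients. So, by \eqref{W},
\[
H_k(s,t)=\sum_{i,j\in\{-1,0,1\}}b_{ij}(k)\,e^{is+jt},\qquad b_{ij}(k)>0 .
\]
Such a function has a positive definite Hessian and tends to $\infty$ at
infinity. It therefore has a unique critical point, which is its minimum. Since
$T_k$ preserves $H_k$, it fixes that point, which must then be the origin.

By strict convexity, $r\mapsto H_k(rw)$ increases strictly from $h_0(k)$ to
$\infty$ on $[0,\infty)$. As $H_k(rw)$ is continuous in $(k,r,w)$, the solution
$r(k,h,w)$ exists, is unique and is continuous. Finally, $is+jt\le2r$ at
$(s,t)=rw$, so $H_k(rw)\le e^{2r}H_k(0,0)$. This is \eqref{radius}.
\end{proof}

\section{Dynamics on the invariant sets. Proof of Theorem \ref{circles}}

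By Lemma \ref{convex}, the set $\{H_k=h\}$ is empty for $h<h_0(k)$ and is the
origin for $h=h_0(k)$. For $h>h_0(k)$ it is a regular closed curve,
parametrized homeomorphically by
\begin{equation}\label{param}
\su\ni w\longmapsto r(k,h,w)\,w .
\end{equation}
For fixed $(x,z)$, increasing $k$ decreases $y=(1+x)(1+z)/k$, and hence
decreases $W\circ F$. So $h_0(k)=\min H_k$ is nonincreasing. Also
$h_0(k_c)=k_c$, because for $k=k_c$ the origin corresponds to
$(x_c,x_c,x_c)\in C_{k_c,k_c}$.

Let $h>h_0(k)$. The Hamiltonian vector field
$X=(\partial_tH_k,-\partial_sH_k)$ is tangent to the closed curve $\{H_k=h\}$
and has no zeros on it. So the curve is a periodic orbit of the flow $\varphi$
of $X$, of some period $P$. Since $T_k$ preserves $H_k$ and the form
$ds\wedge dt$, it preserves $X$, and so it commutes with $\varphi$. Choose a
point $p$ on the curve and write $T_k(p)=\varphi_\tau(p)$. Then
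\[
T_k(\varphi_u(p))=\varphi_{u+\tau}(p)\qquad\text{for all }u .
\]
Thus $u\mapsto\varphi_u(p)$ conjugates the rotation $u\mapsto u+\tau$ of
$\R/P\Z$ to the restriction of $T_k$ to the curve. \qed

\section{The rotation number. Proof of Theorem \ref{limits}}

For $(k,h)\in D$ and $w=(w_1,w_2)\in\su$, let $r=r(k,h,w)$ and define
\[
A=\begin{pmatrix}0&1\\-1&\beta\end{pmatrix},\qquad
\beta=\int_0^1g_k'(\lambda rw_2)\,d\lambda,\qquad
f_{k,h}(w)=\frac{Aw}{|Aw|} .
\]
By Lemma \ref{convex}, $f_{k,h}(w)$ is continuous on $D\times\su$. Since
$g_k(0)=0$, we have $g_k(rw_2)=\beta rw_2$, and so
\[
T_k(rw)=rAw .
\]
Hence, for $h>h_0(k)$, the parametrization \eqref{param} conjugates $f_{k,h}$
to $F^2|_{C_{k,h}}$. For $h=h_0(k)$ we have $r=0$, so $A$ is a constant matrix
of determinant $1$ and trace $g_k'(0)$. In both cases $f_{k,h}$ is an
orientation preserving homeomorphism of $\su$. Therefore $\rot(f_{k,h})$ is a
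continuous extension of $\rho$ to $D$.

\smallskip
\noindent\emph{The value at the fixed point.} From $\psi_k(c)=c^2$ we get
\[
g_k'(0)=\frac{\psi_k'(c)}{c}=\frac{k(1-a)}{c(1+c)^2}.
\]
For $k=k_c$ and $c=x_c$ this equals $(1-a)/x_c^2=2\cos(2\pi\rho_a)$. So at
$(k_c,k_c)$ the matrix $A$ is linearly conjugate to the rotation by the angle
$2\pi\rho_a$. Passing to the actions on rays, $f_{k_c,k_c}$ is conjugate to
that rotation too. Hence $\rho(k_c,k_c)=\rho_a$.

\smallskip
\noindent\emph{The limit at infinity.} The number $\psi_k(z)/(1+k)$ is a
weighted mean of $1$ and $(a+z)/(1+z)$, so it lies between $1$ and $a$. By
\eqref{T},
\begin{equation}\label{bound}
|g_k(t)|\le|\log a|\qquad\text{for all }k>0,\ t\in\R .
\end{equation}
Let $R(s,t)=(t,-s)$ be the quarter turn. For $h>h_0(k)$, \eqref{bound} and
\eqref{radius} give
\[
|Aw-Rw|=\frac{|g_k(rw_2)|}{r}\le\frac{2\,|\log a|}{\log(h/h_0(k))}.
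\]
Thus $f_{k,h}\to R$ uniformly on $\su$ as $h/h_0(k)\to\infty$, and so
$\rho(k,h)\to\rot(R)=1/4$. \qed

\section{The set of periods. Proofs of Proposition \ref{orbits} and Lemma
\ref{fractions}}\label{periods}

\begin{proof}[Proof of Proposition \ref{orbits}]
(i) By Theorem \ref{limits}, the function $h\mapsto\rho(k_c,h)$ is continuous
on $[k_c,\infty)$, starts at $\rho_a$ and tends to $1/4$. So $\rho(k_c,h)=m/q$
for some $h>k_c$. By Theorem \ref{circles}, all points of the circle
$C_{k_c,h}$ have period $q$ for $F^2$. Their period for $F$ is even, because
$h\ne k_c$, so it is $2q$. The same holds on the image circle $C_{h,k_c}$.

(ii) Let $k>k_c$. Then $h_0(k)\le k_c<k$, so $C_{k,k}\subset\sg$ is a circle,
and $k/h_0(k)\to\infty$ as $k\to\infty$. By Theorem \ref{limits}, $\rho(k,k)$
takes every value in $I_a$ as $k$ runs over $(k_c,\infty)$.

The map $F$ sends $C_{k,k}$ homeomorphically onto itself and has no fixed point
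there. It therefore preserves the orientation of this circle, since an
orientation reversing homeomorphism of a circle has fixed points. Read in the
parametrization \eqref{param}, these homeomorphisms depend continuously on $k$.
So $\sigma(k):=\rot(F|_{C_{k,k}})$ is continuous on $(k_c,\infty)$, and its
range is an interval. From $\rho(k,k)=\operatorname{dist}(2\sigma(k),\Z)$ we
get
\[
|\rho(k,k)-\rho(k',k')|\le2\,|\sigma(k)-\sigma(k')| .
\]
Hence the range of $\sigma$ contains an open interval $J_a$ of length
$\ell_a/2$. If $\sigma(k)=m/q$ in lowest terms, then $F$ has a point of period
$q$ on $C_{k,k}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fractions}]
(i) We use Legendre's sieve. Let $I$ be the interval, let $\phi$ be Euler's
function, and let $\omega$ be the number of primes dividing $q$. The number of
multiples of $d$ in $qI$ differs from $\ell q/d$ by at most $1$. By inclusion
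and exclusion over the $2^\omega$ squarefree divisors $d$ of $q$, at least
$\ell\phi(q)-2^\omega$ integers in $qI$ are coprime to $q$. For primes $p\ge7$
we have $p-1>2\sqrt p$, so
\[
\frac{\phi(q)}{2^\omega\sqrt q}\ \ge\ \prod_{p\mid q}\frac{p-1}{2\sqrt p}\ \ge\
\frac1{2\sqrt2}\cdot\frac1{\sqrt3}\cdot\frac2{\sqrt5}=\frac1{\sqrt{30}} .
\]
Thus $\ell\phi(q)>2^\omega$ when $q>30/\ell^2$.

(ii) Put $d=4m-q$. The condition $3/13\le m/q<1/3$ is equivalent to
$-q/13\le d<q/3$. Choose $m$ according to the following table, whose last row
lists the values of $q$ for which this condition fails.
\[
\begin{array}{c|cccccc}
q&4j+3&4j+1&8j+2&8j+6&8j&8j+4\\ \hline
m&j+1&j&2j+1&2j+1&2j+1&2j+3\\
d&1&-1&2&-2&4&8\\
\text{exceptions}&3&1,5,9&2&6,14,22&8&4,12,20
\end{array}
\]
In each case $\gcd(m,q)=1$, because it divides $d$, and either $d=\pm1$, or
$|d|$ is a power of $2$ and $m$ is odd. The only exception not excluded in the
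statement is $q=22$, and for it we take $7/22$.
\end{proof}

\end{document}
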